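\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[The]{Definition}
\newtheorem{Pbm}[The]{Problem}
\newtheorem{Rem}[The]{Remark}
\newcommand{\dO}{\delta_\Omega}
\newcommand{\dG}{\delta_\Gamma}
\newcommand{\dk}{\delta_k}
\newcommand{\G}{\Gamma}
\newcommand{\pt}{\partial_t}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}

\begin{document}
\title[Free boundary limits of a receptor-ligand model]{Uniqueness and optimal convergence rates for the free boundary limits of a bulk-surface model of receptor-ligand dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular limits of a coupled bulk-surface system for the binding of ligands to receptors on a cell membrane. We prove that the fast reaction limit problem with surface diffusion has only one weak solution, which answers a question of Elliott, Ranner and Venkataraman. We also replace each of their three convergence theorems by an error estimate in which the small parameters are independent. Examples show that the exponents in these three estimates are optimal.
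\end{abstract}
\maketitle

\section{Introduction}

We first describe the model. Let $\Omega\subset\mathbb R^{n+1}$, $n=1,2$, be a bounded connected open set. Its boundary is the disjoint union of a smooth closed hypersurface $\G$ and a Lipschitz outer boundary $\partial_0\Omega$, and $\nu$ is its outward normal. The unknowns $u,w\ge0$ satisfy
\begin{equation}\label{model}
\begin{aligned}
\dO\pt u-\Delta u&=0&&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\pt w-\dG\Delta_\G w&=-\dk^{-1}uw&&\text{on }\G\times(0,T),\\
u=u_D\quad\text{or}\quad\partial_\nu u&=0&&\text{on }\partial_0\Omega\times(0,T),\\
(u,w)(\cdot,0)&=(u^0,w^0).
\end{aligned}
\end{equation}
Here $\dO,\dG,\dk>0$, the initial data satisfy $0\le u^0,w^0\le M$, and $u_D\in(0,M]$ is a constant. The function $u$ is the concentration of a ligand outside a cell and $w$ is the density of free receptors on the membrane $\G$.

Elliott, Ranner and Venkataraman \cite{ERV} proved that \eqref{model} is well posed and studied the three limits
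\[
\dk\to0,\qquad \dk=\dG\to0,\qquad \dk=\dG=\dO\to0.
\]
In each of them the reaction law becomes the constraint $uw=0$, and a free boundary appears on $\G$. Their proofs use compactness and give no rates. In the first limit they obtained convergence along subsequences, and they left uniqueness for the limit problem open \cite[Remark 5.4]{ERV}.

The work closest to ours, apart from \cite{ERV}, is that of Alphonse, Caetano, Elliott and Venkataraman \cite{ACEV}. They derive the corresponding limits, again by compactness, for evolving domains and for the model with receptor-ligand complexes analysed in \cite{AET}. Fast irreversible reactions between species in a common domain are treated in \cite{HHP,BP}. Henneke and Tang \cite{HT} and Hoang, Tham and Tang \cite{HTT} consider the fast reversible conversion of a bulk species into a surface species. The latter paper proves a rate $1/2$ for equal stoichiometric coefficients; there is no segregation in that limit. Athanasopoulos and Milakis \cite{AM} study stationary segregation between a species governed by $-\Delta$ and one governed by $(-\Delta)^s$, $1/2<s<1$. They reduce it to an obstacle problem for the quotient of the two operators, and prove uniqueness under boundary hypotheses by an $L^1$ comparison. We know of no earlier uniqueness theorem for the fast reaction limit of \eqref{model} with surface diffusion, and of no earlier rate for its limits.

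Several of our estimates concern the excess of ligand over receptor,
\[
h=\dO u\,dx-w\,d\sigma,
\]
measured in the dual $V'$ of the natural $H^1(\Omega)$ test space. The main results are as follows.
\begin{itemize}
\item Theorem \ref{thm:fast} shows that the fast reaction limit problem has a unique weak solution for all $\dO,\dG>0$. The error in $h$ is at most $C\dk^{1/2}$, uniformly for bounded $\dO$ and $\dG$.
\item Theorem \ref{thm:L1} shows that, for fixed $\dO,\dG>0$, the error in $(u,w)$ in $C([0,T];L^1)$ is at most $C\dk^{1/2}$ if $w^0$ has bounded variation. For general bounded data we lose a logarithm near $t=0$.
\item Theorems \ref{thm:par} and \ref{thm:ell} bound the error in the second and third limits by $C(\dk^{1/2}+\dG^{1/4})$ and $C(\dk^{1/2}+\dG^{1/4}+\dO)$. Theorem \ref{thm:fourth} treats the remaining limit $\dk,\dO\to0$ with $\dG$ fixed.
\item Theorems \ref{thm:low1} and \ref{thm:low2} give lower bounds of the same orders for the worst-case errors in the three limits of \cite{ERV}.
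\end{itemize}

The main new ingredient is Theorem \ref{thm:stab}. It says that the linear relation $\partial_\nu u=\pt w-\dG\Delta_\G w$ between $w$ and the trace of $u$ is monotone up to lower order terms, whatever the ratio of the two diffusivities. The proof is a variant of the $H^{-1}$ method for the Stefan problem \cite{Bre,Dam}, which we use in its classical form for the other limits.

\section{Biological motivation}\label{sec:bio}

System \eqref{model} neglects the dissociation of receptor-ligand complexes. If these are kept, with density $\chi$ and $0\le\chi(\cdot,0)\le M$, the conditions on $\G$ become
\begin{equation}\label{rev}
\partial_\nu u=\pt w-\dG\Delta_\G w=-(\pt\chi-\dG\Delta_\G\chi)=-\dk^{-1}uw+\delta_\chi\chi .
\end{equation}
The parameter values collected in \cite[\S2]{ERV} give $\dk$ and $\delta_\chi$ between $10^{-2}$ and $10^{-1}$. Depending on the time scale, $\dG$ lies between about $10^{-3}$ and $10^{-2}$, and $\dO$ between about $10^{-1}$ and $1$. The parameters are thus only moderately small and they differ in size. To judge a reduced model one needs to know how much each of them contributes to the error. Our estimates for $h$ in these three limits also cover \eqref{rev}; see Remark \ref{rem:rev}.

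\section{Preliminaries}

Throughout, $\dk\le1$ and $\dO,\dG\le\Lambda$, where $\Lambda$ is arbitrary but fixed. Unless we say otherwise, $C$ and $c$ are positive constants that depend only on $\Omega,T,M,u_D$ and $\Lambda$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and add a subscript $\G$ for $L^2(\G)$. We set $a(\phi,\psi)=(\nabla\phi,\nabla\psi)$ and $a_\G(\phi,\psi)=(\nabla_\G\phi,\nabla_\G\psi)_\G$. In the Dirichlet case $V=V_0=\{\phi\in H^1(\Omega):\phi|_{\partial_0\Omega}=0\}$. In the Neumann case $V=H^1(\Omega)$ and $V_0$ is the subspace of functions of mean zero. Let
\[
\W=\{\phi\in V:\phi|_\G\in H^1(\G)\}.
\]
Functions on $\Omega$ and on $\G$ act on $V$ by integration. For functions on $\G$, the norms of $V'$ and $H^{-1/2}(\G)$ are equivalent.

Fix $r_0>0$ so small that the distance to $\G$ is smooth up to $4r_0$, and that $4r_0<\operatorname{dist}(\G,\partial_0\Omega)$. Let $r$ be a smooth non-decreasing function of this distance which equals it up to $r_0$ and is constant beyond $2r_0$. We put $\mathcal U=\{r<r_0\}$ and $\Omega_*=\{x\in\Omega:\operatorname{dist}(x,\G)<3r_0\}$. For $0<\tau\le T$ we choose a cut-off function $0\le\zeta_\tau\le1$, equal to one near $\G$ and supported in a layer $L_\tau\subset\mathcal U$, with
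\begin{equation}\label{cut}
|L_\tau|\le C\tau^{1/2},\qquad|\nabla\zeta_\tau|^2+|\Delta\zeta_\tau|\le C\tau^{-1}.
\end{equation}

For $\rho\in V'$, with $\langle\rho,1\rangle=0$ in the Neumann case, define $G\rho\in V_0$ by $a(G\rho,\phi)=\langle\rho,\phi\rangle$ for all $\phi\in V$. Then $\|\nabla G\rho\|$ is equivalent to $\|\rho\|_{V'}$. For $f$ on $\Omega$ and $g$ on $\G$, elliptic regularity near $\G$ \cite{LM} gives
\begin{equation}\label{reg}
\|G(f+g)\|_{H^1(\G)}\le C(\|f\|+\|g\|_\G),\qquad
\|G(f+g)\|_{H^2(\Omega_*)}\le C(\|f\|+\|g\|_{H^{1/2}(\G)}).
\end{equation}

\subsection*{Tangential vector fields}
We extend the usual tangential derivatives on $\G$ to $\Omega$ by
\[
X_{ij}=\partial_ir\,\partial_j-\partial_jr\,\partial_i,\qquad i<j .
\]
A sum over $X$ always runs over these fields, and $K=-\sum X^2$.

\begin{Lem}[Commutation formulae]\label{lem:X}
Each $X$ vanishes outside $\Omega_*$, is tangent to $\G$, and is skew-symmetric in both $L^2(\Omega)$ and $L^2(\G)$. Moreover $a_\G(\phi,\psi)=\sum(X\phi,X\psi)_\G$. There are bilinear forms $b_X$ and $c_X$, bounded by $C\|\nabla\phi\|\|\nabla\psi\|$, such that for $\phi,\psi\in H^1(\Omega)\cap H^2(\Omega_*)$
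\begin{equation}\label{comm}
a(X\phi,\psi)+a(\phi,X\psi)=b_X(\phi,\psi),\qquad b_X(X\phi,\psi)+b_X(\phi,X\psi)=c_X(\phi,\psi).
\end{equation}
Finally,
\begin{equation}\label{H2}
|D^2\phi|\le C\Big(|\Delta\phi|+\sum|\nabla X\phi|+|\nabla\phi|\Big)\quad\text{in }\mathcal U.
\end{equation}
\end{Lem}

\begin{proof}
The field $X_{ij}$ is divergence free and $X_{ij}r=0$, so $\int_\Omega X_{ij}\phi=0$. As $\nabla r=-\nu$ on $\G$, the divergence theorem shows that $\int_\G X_{ij}\phi=\pm\int_\Omega(\partial_i\partial_j-\partial_j\partial_i)\phi=0$ for $\phi$ supported near $\G$. Applied to products, these identities give skew-symmetry.

In $\mathcal U$ we have $|\nabla r|=1$, hence $\sum X\phi\,X\psi=\nabla\phi\cdot\nabla\psi-(\nabla r\cdot\nabla\phi)(\nabla r\cdot\nabla\psi)$. This is the formula for $a_\G$. It also shows that the fields span the orthogonal complement of $\nabla r$. So $\sum|\nabla X\phi|+|\nabla\phi|$ controls all second derivatives except the purely normal one, and that one is recovered from $\Delta\phi$. This proves \eqref{H2}.

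For a smooth matrix field $B$, the expression $B\nabla X\phi\cdot\nabla\psi+B\nabla\phi\cdot\nabla X\psi$ equals $X(B\nabla\phi\cdot\nabla\psi)+B'\nabla\phi\cdot\nabla\psi$ with $B'$ smooth. The first term has integral zero. Using this twice gives \eqref{comm}.
\end{proof}

\subsection*{Heat semigroups}
Let $P_\G(t)=\exp(t\dG\Delta_\G)$, and let $P_\Omega(t)$ be the semigroup on $L^2(\Omega)$ of the form $\dO^{-1}a$ on $V$. Both are symmetric and contract $L^1$ and $L^\infty$. We use the standard estimates
\begin{equation}\label{heat}
\|\pt P(t)f\|_\infty\le Ct^{-1}\|f\|_\infty\quad(P=P_\Omega,P_\G),\qquad\|\nabla_\G P_\G(t)f\|_\infty\le Ct^{-1/2}\|f\|_\infty,
\end{equation}
for $0<t\le2T$; see \cite[Chapters 6 and 7]{Ouh} and \cite[Chapter 5]{Dav}. In \eqref{heat} the constant depends on $\dO$ and $\dG$.

\section{Ligand-receptor model}

Write $\mu=\dk^{-1}uw$ for the reaction rate. As in \cite{ERV}, a weak solution of \eqref{model} is a non-negative pair $y=(u,w)$ with $u-u_D\in L^2(0,T;V)$ and $w\in L^2(0,T;H^1(\G))$, with time derivatives in the dual spaces, which takes the initial data and satisfies
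\[
\dO\langle\pt u,\phi\rangle+a(u,\phi)=-(\mu,\phi)_\G,\qquad\langle\pt w,\psi\rangle+\dG a_\G(w,\psi)=-(\mu,\psi)_\G
\]
for all $\phi\in V$ and $\psi\in H^1(\G)$. We take the following from \cite[Theorem 4.2 and Lemma 4.3]{ERV}.

\begin{Prop}[Well posedness and basic bounds]\label{prop:ERV}
Problem \eqref{model} has a unique weak solution. It satisfies $u\le\max(\|u^0\|_\infty,u_D)$, $w\le\|w^0\|_\infty$ and
\begin{equation}\label{apriori}
\int_0^T\big(\|\nabla u\|^2+\dG\|\nabla_\G w\|_\G^2\big)\le C,\qquad\int_0^T\!\!\int_\G uw\le C\dk,\qquad\int_0^{T-\tau}\|w(t+\tau)-w(t)\|_\G^2\,dt\le C\tau .
\end{equation}
\end{Prop}

The next lemma adds a weight to the uniqueness argument of \cite{ERV}. We set
\[
\|y\|_1=\dO\int_\Omega|u|+\int_\G|w|,\qquad\|y\|_{1,\lambda}=\dO\int_\Omega e^{-r/\lambda}|u|+\int_\G|w| .
\]

\begin{Lem}[Contraction and comparison]\label{lem:contr}
Let $y_1,y_2$ solve \eqref{model} with the same parameters and boundary condition.
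\begin{enumerate}
\item[(a)] The function $t\mapsto\|y_1(t)-y_2(t)\|_1$ is non-increasing.
\item[(b)] For $0\le s\le t\le\lambda^2\le T$, and with $C$ depending on $\dO$,
\[
\|y_1(t)-y_2(t)\|_{1,\lambda}+\lambda^{-1}\int_s^t\!\!\int_\G|u_1-u_2|\le C\|y_1(s)-y_2(s)\|_{1,\lambda}.
\]
\item[(c)] In the Dirichlet case, let $u^*,w_*\ge0$ be as regular as a weak solution. Suppose that $u^*$ solves the bulk equation, that $u^*\ge u_D$ on $\partial_0\Omega$, and that $\partial_\nu u^*\ge-\dk^{-1}u^*w_*\ge\pt w_*-\dG\Delta_\G w_*$. If $u_1\le u^*$ and $w_1\ge w_*$ at $t=0$, then this remains so.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $e_u=u_1-u_2$, $e_w=w_1-w_2$ and $\varphi=e^{-r/\lambda}$. Let $S$ be a smooth, even, convex approximation of $|\cdot|$ with $S(0)=0$. Test the equations for $e_u$ and $e_w$ with $\varphi S'(e_u)$ and $S'(e_w)$. On $\G$ we have $\varphi=1$ and $\partial_\nu\varphi=\lambda^{-1}$, so
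\[
a(e_u,\varphi S'(e_u))\ge\lambda^{-1}\int_\G S(e_u)-\int_\Omega S(e_u)\Delta\varphi .
\]
The reaction terms have the right sign in the limit $S\to|\cdot|$, since $(\mu_1-\mu_2)(\operatorname{sgn}e_u+\operatorname{sgn}e_w)\ge0$. Now $|\Delta\varphi|\le C\lambda^{-2}\varphi$, and Gronwall's inequality gives (b). The choice $\varphi=1$ gives (a).

For (c), argue in the same way with $(u_1-u^*)_+$ and $(w_*-w_1)_+$, and use $(u_1w_1-u^*w_*)(1_{u_1>u^*}-1_{w_1<w_*})\ge0$.
\end{proof}

We also need to know how much can react in a short time. Let
\[
m(s,t)=\int_s^t\!\!\int_\G\mu=\int_\G\big(w(s)-w(t)\big).
\]
By Duhamel's formula,
\begin{equation}\label{duh}
u(t)-u_D=P_\Omega(t)(u^0-u_D)-\dO^{-1}\!\int_0^tP_\Omega(t-s)\mu(s)\,ds,\qquad
w(t)=P_\G(t)w^0-\int_0^tP_\G(t-s)\mu(s)\,ds .
\end{equation}
Here $P_\Omega$ acts on the surface measure $\mu\,d\sigma$ by duality, so that $\|P_\Omega(t)\mu\|_{L^1(\Omega)}\le\|\mu\|_{L^1(\G)}$.

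\begin{Lem}[Estimates for the reacted mass]\label{lem:flux}
For $0<\tau\le t\le T$,
\begin{equation}\label{flux1}
m(t-\tau,t)\le C\tau^{1/2}.
\end{equation}
If $2\tau\le t$ then, with $C$ depending on $\dO$ and $\dG$,
\begin{equation}\label{flux2}
m(t-\tau,t)\le C\,\Theta\,\tau^{1/2}(\tau/t)^{1/4}.
\end{equation}
One may take $\Theta=t^{-1/2}$. If $w^0$ has finite total variation $|Dw^0|(\G)$, one may also take $\Theta=1+|Dw^0|(\G)$.
\end{Lem}

\begin{proof}
Testing the bulk equation with $\zeta_\tau$ gives
\[
m(t-\tau,t)=\dO\big(u(t-\tau)-u(t),\zeta_\tau\big)+\int_{t-\tau}^t(u,\Delta\zeta_\tau),
\]
and \eqref{flux1} follows from \eqref{cut}.

For \eqref{flux2}, take $\lambda=t^{1/2}$ and apply Lemma \ref{lem:contr}(b) to $y(\cdot+\tau)$ and $y$. Averaging over the starting time, we get
\[
m(t-\tau,t)\le\|y(t)-y(t-\tau)\|_{1,\lambda}\le\frac Ct\int_0^{t-\tau}\|y(s+\tau)-y(s)\|_{1,\lambda}\,ds .
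\]
We estimate the last integral by \eqref{duh}. By \eqref{heat}, the operator $P(s+\tau)-P(s)$ has norm at most $C\min(1,\tau/s)$ on $L^\infty$. By duality the same bound holds from $L^1(\G)$ to $L^1$. Also
\[
\int_0^t\min(1,\tau/s)\,ds\le C\tau^{3/4}t^{1/4}.
\]
The terms containing $\mu$ therefore contribute at most $C\tau^{3/4}t^{1/4}m(0,t)\le C(\tau t)^{3/4}$. The term containing $u^0$ satisfies the same bound, because $\int_\Omega e^{-r/\lambda}\le Ct^{1/2}$. The term containing $w^0$ contributes at most $C\tau^{3/4}t^{1/4}=Ct^{-1/2}(\tau t)^{3/4}$.

If $w^0$ has bounded variation, the gradient estimate in \eqref{heat} gives by duality $\|\partial_sP_\G(s)w^0\|_{L^1}\le Cs^{-1/2}|Dw^0|(\G)$. The last contribution is then at most $C\tau t^{1/2}|Dw^0|(\G)$. In both cases the integral is at most $C\Theta(\tau t)^{3/4}$.
\end{proof}

\subsection*{The balance law}
Eliminating $\mu$ from \eqref{model} leaves a linear equation, which is shared by all the limit problems. In the following definitions $\dO,\dG\ge0$, with $\dO>0$ in the Neumann case.

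\begin{Defn}[Balanced pair]
Let $u-u_D\in L^2(0,T;V)$, $w\in L^2(\G\times(0,T))$ and $\dG w\in L^2(0,T;H^1(\G))$, with $u,w\ge0$ on $\G$. Put $h=\dO u-w\in V'$ and $h^0=\dO u^0-w^0$. We call $(u,w)$ \emph{balanced} if, for almost every $t$,
\begin{equation}\label{bal}
\langle h(t)-h^0,\phi\rangle+\int_0^t\big(a(u,\phi)-\dG a_\G(w,\phi)\big)=0\qquad\text{for all }\phi\in\W .
\end{equation}
Its \emph{defect} is $\D(t)=\int_0^t\int_\G uw$.
\end{Defn}

\begin{Pbm}[Limit problem]\label{pb}
Find a balanced pair with $uw=0$ almost everywhere on $\G\times(0,T)$.
\end{Pbm}

The solution of \eqref{model} is balanced, and $\D(T)\le C\dk$. Every weak solution $(u,v)$ in the sense of \cite[Definitions 5.2, 6.2 or 7.2]{ERV} gives a solution $(u,-v)$ of Problem \ref{pb}, as one sees by taking product test functions.

\begin{Prop}[Existence]\label{prop:ex}
Problem \ref{pb} has a solution with $0\le u,w\le M$. If $\dG=0$, this solution has $\pt w\le0$.
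\end{Prop}

\begin{proof}
This is the argument of \cite[Theorem 7.3]{ERV}. Solve \eqref{model} with parameters $(\dO+1/j,\dG+1/j,1/j)$. By \eqref{apriori} and Simon's compactness theorem \cite{Sim}, a subsequence satisfies $u_j\rightharpoonup u$ in $L^2(0,T;H^1(\Omega))$ and $w_j\to w$ in $L^2(0,T;H^{-1/2}(\G))$. Hence $\int\!\!\int uw=\lim\int\!\!\int u_jw_j=0$. The pointwise bounds, the balance law and the inequality $\pt w-\dG\Delta_\G w\le0$ pass to weak limits.
\end{proof}

For two balanced pairs with the same data we write $e_u=u-u'$, $e_w=w-w'$ and $\rho=h-h'$. Non-negativity gives $e_ue_w\le uw+u'w'$ on $\G$, so
\begin{equation}\label{mono}
\int_0^t(e_u,e_w)_\G\le\D(t)+\D'(t).
\end{equation}

\begin{Lem}[Dual energy inequality]\label{lem:dual}
Let the two pairs have parameters $(\dO,\dG)$ and $(\dO',\dG')$, with $\dO=\dO'$ in the Neumann case. Then $\rho\in C([0,T];V')$, and $\Psi=G\rho$ satisfies
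\[
\tfrac12\|\nabla\Psi(t)\|^2+\int_0^t(\dO u-\dO'u',e_u)\le\tfrac12\|\nabla\Psi(0)\|^2+\D(t)+\D'(t)+\int_0^ta_\G(\dG w-\dG'w',\Psi).
\]
\end{Lem}

\begin{proof}
In the Neumann case $\langle\rho,1\rangle=0$ by \eqref{bal}. By \eqref{reg}, $\Psi\in L^2(0,T;\W)$. By \eqref{bal},
\[
\frac d{dt}a(\Psi,\phi)=-a(e_u,\phi)+a_\G(\dG w-\dG'w',\phi).
\]
The Lions--Magenes lemma for the dense embedding of $\W\cap V_0$ in $(V_0,a)$ gives the continuity and allows the choice $\phi=\Psi$. Finally $a(e_u,\Psi)=(\dO u-\dO'u',e_u)-(e_w,e_u)_\G$, and we apply \eqref{mono}.
\end{proof}

\section{Fast reaction limit problem ($\dk=0$)}

In this section $\dO,\dG>0$. In strong form, Problem \ref{pb} asks for a solution $\bar u$ of the bulk equation and a function $\bar w$ such that
\[
\partial_\nu\bar u=\pt\bar w-\dG\Delta_\G\bar w,\qquad\bar u\ge0,\qquad\bar w\ge0,\qquad\bar u\bar w=0\qquad\text{on }\G .
\]
To see why one expects uniqueness, suppose that $\G$ is flat. After a Fourier--Laplace transform, the map from $e_w$ to the trace of $e_u$ has the symbol $(s+\dG|\xi|^2)(\dO s+|\xi|^2)^{-1/2}$. Its real part is positive when $\operatorname{Re}s>0$, while \eqref{mono} bounds the associated quadratic form from above. The next theorem makes this rigorous on a curved surface.

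\begin{The}[Stability of balanced pairs]\label{thm:stab}
Two balanced pairs with the same data and the same $\dO,\dG>0$ satisfy, for $0<t\le T$,
\[
\sup_{[0,t]}\|\rho\|_{V'}^2+\dO\int_0^t\|e_u\|^2+\dG\int_0^t\|e_w\|_{H^{1/2}(\G)}^2+\Big(\frac{\dG}t\Big)^{1/2}\int_0^t\|e_w\|_\G^2\le C\big(\D(t)+\D'(t)\big).
\]
\end{The}

\begin{proof}
By \eqref{mono} it is enough to bound the left hand side by $CI(t)$, where
\[
I(t)=\sup_{s\le t}\int_0^s(e_u,e_w)_\G .
\]
This is a statement about the linear equation for $(e_u,e_w)$. Extend both functions by zero to negative times and convolve in time with a mollifier supported in $(\eta,2\eta)$. The equation is preserved, and the estimate passes to the limit $\eta\to0$. We may therefore assume that $e_u$ and $e_w$ are smooth in time, vanish near $t=0$, and satisfy
\begin{equation}\label{lin}
\dO(\pt e_u,\phi)+a(e_u,\phi)=(\pt e_w,\phi)_\G+\dG a_\G(e_w,\phi),\qquad\phi\in\W .
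\end{equation}
This identity shows that $\Delta_\G e_w$ takes values in $H^{-1/2}(\G)$. Hence $e_w$ is smooth in time with values in $H^{3/2}(\G)$.

\emph{Step 1: a representation of $e_u$.} Let $Z$ solve
\begin{equation}\label{Z}
\dO(\pt Z,\phi)+a(Z,\phi)=(e_w,\phi)_\G\quad\text{for all }\phi\in V,\qquad Z(0)=0 .
\end{equation}
Thus $\Delta Z=\dO\pt Z$ and $\partial_\nu Z=e_w$ on $\G$. By elliptic regularity, $Z$ is smooth in time with values in $V\cap H^3(\Omega_*)$, and so $KZ\in V$. Put
\[
N^2=\sum\|\nabla XZ\|^2,\qquad J(t)=\int_0^t\big(N^2+\|\nabla Z\|^2\big).
\]
For smooth $\phi\in V$, three applications of \eqref{comm} give $a(KZ,\phi)=a(Z,K\phi)-F(\phi)$, where
\[
F(\phi)=\sum\big(2b_X(XZ,\phi)-c_X(Z,\phi)\big),\qquad|F(\phi)|\le C(N+\|\nabla Z\|)\|\nabla\phi\| .
\]
Testing \eqref{Z} with $K\phi$ and using Lemma \ref{lem:X}, we find
\[
\dO(\pt KZ,\phi)+a(KZ,\phi)=a_\G(e_w,\phi)-F(\phi).
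\]
Define $R$ by
\begin{equation}\label{rep}
e_u=\pt Z+\dG KZ+\dG R .
\end{equation}
Comparing \eqref{lin} with the time derivative of \eqref{Z} and the equation for $KZ$, we obtain
\begin{equation}\label{R}
\dO(\pt R,\phi)+a(R,\phi)=F(\phi)\quad\text{for all }\phi\in V,\qquad R(0)=0 .
\end{equation}
In the Neumann case $F(1)=0$, so $R\in V_0$ in both cases. The choice $\phi=R$ and Poincar\'e's inequality give
\begin{equation}\label{Rest}
\dO\|R(t)\|^2+\int_0^t\|R\|_{H^1(\Omega)}^2\le CJ(t).
\end{equation}

\emph{Step 2: coercivity.} Test \eqref{Z} with $e_u$ and insert \eqref{rep}:
\begin{multline*}
(e_u,e_w)_\G=\dO\|\pt Z\|^2+\frac12\frac d{dt}\Big(\|\nabla Z\|^2+\dO\dG\sum\|XZ\|^2\Big)\\
+\dG a(Z,KZ)+\dG\big(\dO(\pt Z,R)+a(Z,R)\big).
\end{multline*}
By \eqref{comm}, $a(Z,KZ)=N^2-\sum b_X(Z,XZ)\ge N^2-CN\|\nabla Z\|$. For the last term we integrate by parts in time and use \eqref{R} with $\phi=Z$:
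\[
\int_0^t\big(\dO(\pt Z,R)+a(Z,R)\big)=\dO(Z(t),R(t))+\int_0^t\big(2a(Z,R)-F(Z)\big).
\]
Let $Z_0=Z$ in the Dirichlet case, and let $Z_0$ be $Z$ minus its mean in the Neumann case. Then $(Z,R)=(Z_0,R)$, and by \eqref{Rest} the right hand side is bounded in absolute value by
\[
CJ(t)^{1/2}\Big(\dO\|Z_0(t)\|^2+\int_0^t\|\nabla Z\|^2\Big)^{1/2}.
\]
Moreover, by Poincar\'e's inequality,
\[
\dO\|Z_0(t)\|^2=2\dO\int_0^t(\pt Z,Z_0)\le C\Big(\dO\int_0^t\|\pt Z\|^2\Big)^{1/2}\Big(\int_0^t\|\nabla Z\|^2\Big)^{1/2}.
\]
Young's inequality and the bounds $\dO,\dG\le\Lambda$ now yield
\[
\|\nabla Z(t)\|^2+\dO\int_0^t\|\pt Z\|^2+\dG\int_0^tN^2\le2\int_0^t(e_u,e_w)_\G+C\int_0^t\|\nabla Z\|^2 .
\]
By Gronwall's inequality,
\begin{equation}\label{E}
\sup_{[0,t]}\|\nabla Z\|^2+\dO\int_0^t\|\pt Z\|^2+\dG J(t)\le CI(t).
\end{equation}

\emph{Step 3: the four norms.} Since $\|KZ\|\le CN$, the bound for $e_u$ follows from \eqref{rep}, \eqref{Rest} and \eqref{E}. By \eqref{Z} and \eqref{rep},
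\[
\langle\rho,\phi\rangle=-a(Z,\phi)+\dO\dG\Big(\sum(XZ,X\phi)+(R,\phi)\Big).
\]
Hence $\|\rho\|_{V'}\le C(\|\nabla Z\|+\dO\dG\|R\|)$, which gives the bound for $\rho$.

Next, \eqref{H2} and \eqref{E} imply $\dG\int_0^t\|\nabla Z\|_{H^1(\mathcal U)}^2\le CI(t)$. As $e_w=\partial_\nu Z$, the trace inequalities give
\[
\|e_w\|_{H^{1/2}(\G)}\le C\|\nabla Z\|_{H^1(\mathcal U)},\qquad\|e_w\|_\G^2\le C\|\nabla Z\|\,\|\nabla Z\|_{H^1(\mathcal U)} .
\]
The first is the $H^{1/2}$ bound. Integrating the second gives $\int_0^t\|e_w\|_\G^2\le C(tI(t))^{1/2}(I(t)/\dG)^{1/2}$.
\end{proof}

\begin{The}[Uniqueness and error estimate for the fast reaction limit]\label{thm:fast}
For all $\dO,\dG>0$, Problem \ref{pb} has exactly one solution $(\bar u,\bar w)$. In particular, the weak solution in \cite[Definition 5.2]{ERV} is unique. The solution of \eqref{model} satisfies
\[
\sup_{[0,T]}\|h-\bar h\|_{V'}+\dO^{1/2}\|u-\bar u\|_{L^2(\Omega\times(0,T))}+\dG^{1/2}\|w-\bar w\|_{L^2(0,T;H^{1/2}(\G))}\le C\dk^{1/2}.
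\]
\end{The}

\begin{proof}
Existence is Proposition \ref{prop:ex}. Solutions of Problem \ref{pb} have zero defect, and the solution of \eqref{model} has defect at most $C\dk$. Both assertions therefore follow from Theorem \ref{thm:stab}.
\end{proof}

For fixed diffusivities we can estimate $u$ and $w$ separately at every time. We apply Theorem \ref{thm:stab} on shorter and shorter intervals, and carry the errors forward by the usual telescoping argument for contraction semigroups.

\begin{The}[Error estimate in $L^1$]\label{thm:L1}
Fix $\dO,\dG>0$ and let $C$ depend on them. Then $\bar y=(\bar u,\bar w)$ belongs to $C([0,T];L^1(\Omega)\times L^1(\G))$, and
\begin{equation}\label{L1a}
\|y(t)-\bar y(t)\|_1\le C\dk^{1/2}\log\Big(2+\frac1{\max(t,\dk)}\Big),\qquad0\le t\le T .
\end{equation}
If $w^0$ has bounded variation, then
\begin{equation}\label{L1b}
\sup_{[0,T]}\|y-\bar y\|_1\le C\dk^{1/2}\log\big(2+|Dw^0|(\G)\big).
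\end{equation}
\end{The}

\begin{proof}
We compare $y$ with solutions of \eqref{model} for a smaller parameter $\dk'\le\dk$. Let $y^s$ be the one that starts from $y(s)$ at time $s$.

\emph{Step 1: one interval.} Let $0\le s<t\le T$ and $\tau=t-s$. We claim that
\begin{equation}\label{step}
\frac1\tau\int_s^t\|y-y^s\|_1\le C\big(\dk\tau^{-1/2}m(s,t)+\dk'\big)^{1/2}.
\end{equation}
By \eqref{flux1}, the sum of the two defects on $(s,t)$ is at most $D=\dk m(s,t)+C\dk'\tau^{1/2}$. So it suffices to bound the left hand side by $C\tau^{-1/4}D^{1/2}$. With $(e_u,e_w)=y-y^s$, Theorem \ref{thm:stab} gives
\[
\int_s^t\|e_u\|^2\le CD,\qquad\int_s^t\|e_w\|_\G^2\le C\tau^{1/2}D .
\]
By the Cauchy--Schwarz inequality and \eqref{cut},
\[
\frac1\tau\int_s^t\Big(\int_{L_\tau}|e_u|+\int_\G|e_w|\Big)\le C\tau^{-1/4}D^{1/2}.
\]
For the rest of $\Omega$, test the equation for $e_u$ with $(1-\zeta_\tau)S'(e_u)$, where $S$ is as in the proof of Lemma \ref{lem:contr}. This function vanishes on $\G$, and we obtain
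\[
\dO\sup_{[s,t]}\int_\Omega(1-\zeta_\tau)|e_u|\le\frac C\tau\int_s^t\!\!\int_{L_\tau}|e_u| .
\]
This proves \eqref{step}.

\emph{Step 2: summation.} Fix $t$ and put $t_0=0$. As long as $\tau_j=t-t_j>\dk$, use \eqref{step} to choose $t_{j+1}\in(t-\tau_j/2,t)$ with
\[
\|y(t_{j+1})-y^{t_j}(t_{j+1})\|_1\le C\big(\dk\tau_j^{-1/2}m(t_j,t)+\dk'\big)^{1/2}.
\]
Then $\tau_j\le2^{-j}t$, and the process stops at an index $\ell\le C\log(2+1/\dk)$. Since $y^{t_{j+1}}(t_{j+1})=y(t_{j+1})$, Lemmas \ref{lem:contr}(a) and \ref{lem:flux} give
\[
\|y^{t_{j+1}}(t)-y^{t_j}(t)\|_1\le C\dk^{1/2}\min\big(1,\Theta2^{-j/4}\big)^{1/2}+C(\dk')^{1/2}.
\]
On the last interval, $y$ and $y^{t_\ell}$ start from the same state. So \eqref{duh} and \eqref{flux1} give
\[
\|y(t)-y^{t_\ell}(t)\|_1\le C\tau_\ell^{1/2}\le C\dk^{1/2}.
\]
If $t\le\dk$, then $\ell=0$ and this is the only term. Otherwise we add the estimates and find
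\[
\|y(t)-y^{t_0}(t)\|_1\le C\dk^{1/2}\log(2+\Theta)+C(\dk')^{1/2}\log(2+1/\dk).
\]
Here $y^{t_0}$ is the solution with parameter $\dk'$ and the original data.

With $\Theta=t^{-1/2}$, these bounds show that the solutions form a Cauchy family in $C([0,T];L^1\times L^1)$ as $\dk\to0$. By Theorem \ref{thm:fast} the limit is $\bar y$. Letting $\dk'\to0$ gives \eqref{L1a} and \eqref{L1b}.
\end{proof}

\begin{Rem}
By Theorem \ref{thm:L1} and Lemma \ref{lem:contr}(a), the limit problem generates a contraction semigroup for $\|\cdot\|_1$ on bounded non-negative data.
\end{Rem}

\section{Parabolic limit problem with dynamic boundary condition ($\dk=\dG=0$)}

Let $\dO>0$, and let $(\tilde u,\tilde w)$ solve Problem \ref{pb} with $\dG=0$. The conditions on $\G$ are now $\partial_\nu\tilde u=\pt\tilde w$ and $\tilde u\tilde w=0$. Lemma \ref{lem:dual} shows at once that this solution is unique, as was proved in \cite{ERV}.

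\begin{The}[Error estimate for the parabolic limit]\label{thm:par}
The solution of \eqref{model} satisfies
\[
\sup_{[0,T]}\|h-\tilde h\|_{V'}+\dO^{1/2}\|u-\tilde u\|_{L^2(\Omega\times(0,T))}\le C\big(\dk^{1/2}+\dG^{1/4}\big).
\]
\end{The}

\begin{proof}
Apply Lemma \ref{lem:dual} with $\dO'=\dO$ and $\dG'=0$, so that $\Psi(0)=0$. By \eqref{reg}, \eqref{apriori} and the boundedness of $e_w$,
\[
\dG\int_0^ta_\G(w,\Psi)\le C\dG\int_0^t\|\nabla_\G w\|_\G\big(\dO\|e_u\|+\|e_w\|_\G\big)\le\frac{\dO}2\int_0^t\|e_u\|^2+C\dG^{1/2}.
\]
Hence $\|\nabla\Psi(t)\|^2+\dO\int_0^t\|e_u\|^2\le C(\dk+\dG^{1/2})$.
\end{proof}

\section{Elliptic limit problems with dynamic boundary condition ($\dO=\dk=0$)}

In this section we impose the Dirichlet condition, as in \cite[\S7]{ERV}. We begin with the case in which surface diffusion is retained, which was not considered there.

\begin{The}[Elliptic limit with surface diffusion]\label{thm:fourth}
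For $\dO=0$ and every $\dG\ge0$, Problem \ref{pb} has exactly one solution $(\check u,\check w)$. If $\dG>0$, the solution of \eqref{model} with the same $\dG$ satisfies
\[
\sup_{[0,T]}\|w-\check w\|_{H^{-1/2}(\G)}\le C\big(\dk^{1/2}+\dO^{1/2}\big).
\]
\end{The}

\begin{proof}
Compare a balanced pair for $(\dO,\dG)$, where $\dO\ge0$, with a solution for $(0,\dG)$. In Lemma \ref{lem:dual} we have $\Psi=Y-Z$, with $Y=\dO Gu$ and $Z=Ge_w$. Suppose first that $\dG>0$. By \eqref{reg} and Lemma \ref{lem:X},
\[
(Xe_w,\phi)_\G=-a(Z,X\phi)=a(XZ,\phi)-b_X(Z,\phi)
\]
for smooth $\phi\in V$. The outer terms agree for all $\phi\in V$ by density. Take $\phi=XY-XZ$ and sum over $X$. Young's inequality and \eqref{reg} give
\[
a_\G(e_w,\Psi)\le C\Big(\|\nabla Z\|^2+\sum\|\nabla XY\|^2\Big)\le C\big(\|\nabla\Psi\|^2+\dO^2\|u\|^2\big).
\]
If $\dG=0$, this term is absent from Lemma \ref{lem:dual}.

For two solutions with $\dO=0$, Gronwall's inequality gives $\Psi=0$. Thus $e_w=0$, and then $e_u=0$ by \eqref{bal}. For the solution of \eqref{model} we have $|(\dO u,e_u)|\le C\dO$ and $\|\nabla\Psi(0)\|\le C\dO$. Gronwall's inequality then gives $\|\rho\|_{V'}^2\le C(\dk+\dO)$, and $\|e_w\|_{V'}\le\|\rho\|_{V'}+C\dO$.
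\end{proof}

Let $(\hat u,\hat w)$ be the solution for $\dO=\dG=0$, so that $\hat h=-\hat w$. For this limit a better power of $\dO$ results from integrating in time, as in \cite{Duv,EJ} and \cite[\S9]{ERV}.

\begin{The}[Error estimate for the elliptic limit]\label{thm:ell}
The solution of \eqref{model} satisfies
\[
\sup_{t\in[0,T]}\Big(\|h-\hat h\|_{V'}+\|w-\hat w\|_{H^{-1/2}(\G)}+\Big\|\int_0^t(u-\hat u)\Big\|\Big)\le C\big(\dk^{1/2}+\dG^{1/4}+\dO\big).
\]
\end{The}

\begin{proof}
Let $\tilde z=\int_0^t\tilde u$ and $\hat z=\int_0^t\hat u$. By Proposition \ref{prop:ex}, $\tilde w$ is non-increasing in time. For almost every $t$ we therefore have $0\le\tilde z(t)\tilde w(t)\le\int_0^t\tilde u\tilde w=0$ on $\G$, and likewise $\hat z\hat w=0$. By \eqref{bal} and density,
\[
a(\tilde z-\hat z,\phi)=(\tilde w-\hat w,\phi)_\G-\dO(\tilde u-u^0,\phi),\qquad\phi\in V .
\]
For $\phi=\tilde z-\hat z$ the surface term is non-positive, so $\|\nabla(\tilde z-\hat z)\|\le C\dO$. The same identity then bounds $\tilde w-\hat w$ in $V'$, and we obtain
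\begin{equation}\label{tildehat}
\sup_{[0,T]}\|\tilde h-\hat h\|_{V'}\le C\dO .
\end{equation}
Together with Theorem \ref{thm:par}, this proves the estimates for $h$ and $w$.

Finally let $z=\int_0^t(u-\hat u)$ and $\rho=h-\hat h$. By \eqref{bal}, \eqref{reg} and \eqref{apriori},
\[
\|z\|^2=a(z,Gz)=\langle\rho(0)-\rho(t),Gz\rangle+\dG\int_0^ta_\G(w,Gz)\le C\big(\dO+\|\rho(t)\|_{V'}+\dG^{1/2}\big)\|z\| .\qedhere
\]
\end{proof}

\begin{Rem}[Reversible binding]\label{rem:rev}
Let $(u,w,\chi)$ be any non-negative weak solution of the model with \eqref{rev}. The pair $(u,w)$ is balanced. Since $w+\chi$ solves the heat equation on $\G$, we have $w,\chi\le2M$. Testing the equation for $w$ with $1$ and with $w$ gives $\D(T)\le C\dk$ and $\dG\int_0^T\|\nabla_\G w\|_\G^2\le C$, where $C$ now depends on an upper bound for $\delta_\chi$. Nothing else about $(u,w)$ was used for Theorems \ref{thm:fast} and \ref{thm:par}, or for the estimate of $h$ in Theorem \ref{thm:ell}. These results therefore hold for \eqref{rev}, with the same limits and without any smallness of $\delta_\chi$.
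\end{Rem}

\section{Optimality of the rates}

The upper bounds are uniform over bounded sets of data, and it is in this sense that they are optimal. The data below depend on the small parameters. The first example is a thin population of receptors, which is used up sooner in the limit problem than in \eqref{model}.

\begin{The}[Lower bound for the fast reaction limit]\label{thm:low1}
Fix $\dO,\dG>0$ and either boundary condition. There are $\theta,c>0$, depending on $\dO$ and $\dG$, such that for all $\dk\le\min(1,T)$ the constant data $u^0=u_D$ and $w^0=\theta\dk^{1/2}$ give
\[
\sup_{[0,T]}\|w-\bar w\|_{L^1(\G)}\ge c\,\dk^{1/2}.
\]
\end{The}

\begin{proof}
As $u\le u_D$, we have $\frac d{dt}\int_\G w\ge-u_D\dk^{-1}\int_\G w$. Hence $\int_\G w(t)\ge e^{-u_D}|\G|w^0$ for $t\le\dk$.

Now solve \eqref{model} with the same data and a parameter $\dk'$. Apply Lemma \ref{lem:contr}(b), with $\lambda=\dk^{1/2}$, to this solution and the stationary solution $(u_D,0)$. Letting $\dk'\to0$ and using weak lower semicontinuity, we get
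\[
\int_0^{\dk}\!\!\int_\G|u_D-\bar u|\le C\dk^{1/2}w^0=C\theta\dk .
\]
Since $\bar u\bar w=0$ and $\bar w\le w^0$, we have $u_D\bar w\le w^0|u_D-\bar u|$ on $\G$. Thus
\[
\frac1{\dk}\int_0^{\dk}\!\!\int_\G(w-\bar w)\ge\big(e^{-u_D}|\G|-C\theta\big)w^0,
\]
and it remains to fix $\theta$ small.
\end{proof}

For the other two limits we impose the Dirichlet condition and define the worst-case errors
\[
\tilde E=\sup_{0\le u^0,w^0\le M}\ \sup_{[0,T]}\|h-\tilde h\|_{V'},\qquad
\hat E=\sup_{0\le u^0,w^0\le M}\ \sup_{[0,T]}\|h-\hat h\|_{V'} .
\]

\begin{The}[Exact order of the error in the parabolic and elliptic limits]\label{thm:low2}
For all $\dO,\dG\in(0,\Lambda]$ and $\dk\le c$,
\[
c\le\frac{\tilde E}{\dk^{1/2}+\dG^{1/4}}\le C,\qquad c\le\frac{\hat E}{\dk^{1/2}+\dG^{1/4}+\dO}\le C .
\]
\end{The}

\begin{proof}
The upper bounds are Theorems \ref{thm:par} and \ref{thm:ell}. For the lower bounds we let $w^0$ oscillate on a small scale $\ell$.

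\emph{Step 1: the data.} Let $U$ be harmonic, with $U=0$ on $\G$ and $U=u_D$ on $\partial_0\Omega$. The function $q=-\partial_\nu U$ on $\G$ is smooth, and it is positive by Hopf's lemma. Choose a smooth function $0\le\kappa\le1$ on $\overline\Omega$, not identically zero on $\G$, such that $\nabla_\G x_1\ne0$ on $\G\cap\operatorname{supp}\kappa$. Put $f=\kappa\cos(x_1/\ell)$. Integration by parts and interpolation give, for small $\ell$,
\begin{equation}\label{f}
\|f\|_{H^{-1}(\G)}\le C\ell,\qquad\|f\|_{H^{-1/2}(\G)}\le C\ell^{1/2},\qquad\|f\|_\G^2\ge c .
\end{equation}
We take $B=M/3$, $u^0=U$ and $w^0=B(2+f)$. Let $\gamma=2B^{-1}\max q$ and consider times $t\le\min(T,\gamma^{-1}\log2)$. For such times, uniqueness shows that
\[
\tilde u=U,\qquad\tilde w=w^0-tq .
\]
The pair $u^*=U+\gamma\dk$, $w_*=Be^{-\gamma t}$ satisfies the hypotheses of Lemma \ref{lem:contr}(c). Therefore $u\le\gamma\dk$ on $\G$ and $\mu\le\gamma M$. By \eqref{duh},
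\begin{equation}\label{near}
|w(t)-P_\G(t)w^0|\le Ct .
\end{equation}
Write $(e_u,e_w)=(u-\tilde u,w-\tilde w)$ and $\rho=h-\tilde h$. Suppose that $|\psi|+\ell|\nabla\psi|\le C$ on $\overline\Omega$. Applying $\rho(t)$ to $\psi\zeta_{\ell^2}$ and using \eqref{cut}, we get
\begin{equation}\label{test}
|(e_w(t),\psi)_\G|\le C\ell^{-1/2}\tilde E+C\ell .
\end{equation}

\emph{Step 2: the effect of $\dG$.} By \eqref{near}, \eqref{f} and the spectral theorem,
\[
-(e_w(t),f)_\G\ge B\big(f-P_\G(t)f,f\big)_\G-Ct\ge c-C\ell^2\big(1+(\dG t)^{-1}\big)-Ct .
\]
Fix $t$ small, and then take $\ell=\theta\dG^{1/2}$ with $\theta$ small. The right hand side is at least $c/2$, and \eqref{test} with $\psi=f$ gives $\tilde E\ge c\,\dG^{1/4}$.

\emph{Step 3: the effect of $\dk$.} Now take $\ell=\dk$ and suppose that $\dG\le\theta\dk^2$, with a new $\theta\le1$. Then $\dG|\Delta_\G w^0|\le C$, so \eqref{near} gives $|w(t)-w^0|\le Ct$. Let $\psi=f/w^0$. For small $\ell$,
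\[
2B(q,\psi)_\G=(q,f)_\G-\int_\G\frac{qf^2}{2+f}\le-c .
\]
We test the equation for $w$ with $\psi$ and write $uw\psi=uf+u(w-w^0)\psi$. Using $u\le\gamma\dk$ on $\G$ and \eqref{apriori}, we find
\[
|(w(t)-w^0,\psi)_\G|\le\frac1{\dk}\Big|\int_0^t(u,f)_\G\Big|+Ct^2+C\frac{\dG^{1/2}}{\dk}.
\]
On $\G$ we have $u=e_u$, so \eqref{bal} gives
\[
\int_0^t(u,f)_\G=\int_0^ta(e_u,Gf)=-\langle\rho(t),Gf\rangle+\dG\int_0^ta_\G(w,Gf).
\]
By \eqref{f}, \eqref{reg} and \eqref{apriori}, this is at most $C(\dk^{1/2}\tilde E+\dG^{1/2})$ in absolute value. Since $tq=e_w-(w-w^0)$, these bounds and \eqref{test} combine to give
\[
ct\le C\big(\dk^{-1/2}\tilde E+\dk+\theta^{1/2}+t^2\big).
\]
Fix $t$ small and then $\theta$ small. For small $\dk$ we obtain $\tilde E\ge c\,\dk^{1/2}$. If instead $\dG>\theta\dk^2$, the same bound follows from Step 2. This proves the assertion for $\tilde E$.

\emph{Step 4: the effect of $\dO$.} At $t=0$ the data above give $\hat E\ge\dO\|U\|_{V'}$. By \eqref{tildehat} we also have $\hat E\ge\tilde E-C\dO$. A convex combination of the two inequalities completes the proof.
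\end{proof}

\begin{Rem}
Along the diagonals $\dk=\dG=\varepsilon$ and $\dk=\dG=\dO=\varepsilon$ studied in \cite{ERV}, the worst-case error is thus of exact order $\varepsilon^{1/4}$. The theorem also shows that the exponent $1/2$ in Theorem \ref{thm:fast} cannot be raised uniformly in $\dG$. Indeed, letting $\dk\to0$ in Theorems \ref{thm:fast} and \ref{thm:par} gives $\|\bar h-\tilde h\|_{V'}\le C\dG^{1/4}$, and we may take $\dG$ much smaller than $\dk^2$.
\end{Rem}

\section{Conclusion}

All four fast reaction limits of \eqref{model} have unique solutions, and each is approached at an explicit rate. For the three limits introduced in \cite{ERV}, the worst-case errors have orders $\dk^{1/2}$, $\dk^{1/2}+\dG^{1/4}$ and $\dk^{1/2}+\dG^{1/4}+\dO$, in the norms and data classes stated above. With rough receptor distributions and parameters of comparable size, the neglect of surface diffusion is therefore the largest source of error.

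Some questions remain. We do not know whether the logarithm in \eqref{L1a} is needed when $w^0$ is merely bounded. We do not claim that the power $\dO^{1/2}$ in Theorem \ref{thm:fourth} is optimal. Our lower bounds also leave room for faster convergence from a fixed smooth initial state, and we expect the rate in that case to depend on the regularity of the free boundary.

\end{document}
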